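\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divop}{div}

\begin{document}
\title{Interior Regularity in High Conductivity Homogenization\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the uniform $C^{1,\nu}$ estimates of Briane, Capdeboscq \& Nguyen for a conductor containing an $\eps$-periodic array of thin, highly conducting fibres. The estimates are shown to hold for every bounded function which is harmonic outside the fibres, whatever its behaviour inside them. A logarithmic barrier shows that such a function is, on average over a ball of radius $R$, within $O(R^2+\eps^2)$ of a harmonic function, and a geometric series completes the argument. The conclusion is stronger than the original one: every exponent $\nu<1$ is reached, at a distance $\eps^{2/(1+\nu)}$ from the fibres, and only the supremum of the boundary data is involved.
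\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\omega\subset\RR^2$ be a smooth bounded domain, and let a conductor occupy the cylinder $\Omega=\omega\times(-L,L)$, whose points are written $x=(x',x_3)$. Fix $\omega_0\Subset\omega$. Given $0<\eps\le1$ and $0<r_\eps<1$, let $D_\eps$ be the union of those discs of radius $\eps r_\eps$, centred at points of $\eps\ZZ^2$, which lie in $\omega_0$. The fibres fill the set $Q_\eps=D_\eps\times(-L,L)$, and the conductivity is
\[
a_\eps=\begin{cases}1&\text{in }\Omega\setminus Q_\eps,\\ \alpha_\eps&\text{in }Q_\eps.\end{cases}
\]
The parameters are subject to
\begin{equation}\label{eq:scaling}
\kappa_-\le\alpha_\eps\,\pi r_\eps^2\le\kappa_+,
\qquad
\frac{2\pi}{\gamma_+}\le-\eps^2\ln r_\eps\le\frac{2\pi}{\gamma_-},
\end{equation}
where $\kappa_\pm$ and $\gamma_\pm$ are positive constants. For $F\in L^2(\Omega)$ and $\Phi_b\in C^1(\bar\Omega)$, we study the solutions $U_\eps,W_\eps\in H^1(\Omega)$ of
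\begin{alignat}{2}
-\divop(a_\eps\nabla U_\eps)&=F\quad\text{in }\Omega,&\qquad U_\eps&=0\quad\text{on }\partial\Omega,\label{eq:U}\\
-\divop(a_\eps\nabla W_\eps)&=0\quad\text{in }\Omega,&\qquad W_\eps&=\Phi_b\quad\text{on }\partial\Omega.\label{eq:W}
\end{alignat}

The model goes back to Fenchenko \& Khruslov \cite{FK}, and is a standard example of a composite whose homogenized limit is non-local, see \cite{BB,BT}. Briane, Capdeboscq \& Nguyen \cite{BCN} showed that $\nabla W_\eps$ is in general unbounded in $L^p_{\rm loc}$ for each $p>2$. Their main results, \cite[Theorems 1 and 2]{BCN}, say that $C^{1,\nu}$ bounds independent of $\eps$ nevertheless hold once a thin neighbourhood of the fibres is removed. Uniform gradient estimates have since been found in neighbouring settings: by Shen \cite{Sh} for high contrast inclusions of size comparable to the period, by Shen \& Wallace \cite{SW} for small Dirichlet holes, and by Yeh \cite{Ye} for small conducting discs in the plane. For the present problem we know of no proof other than the original one.

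That proof starts from a Fourier expansion in $x_3$. Each coefficient is split into three parts, which are estimated by means of Bessel function barriers, layer potentials and De Giorgi iterations, keeping track of the frequency so that the series can be summed. Problem \eqref{eq:W} requires in addition a splitting of the boundary data and a weighted Sobolev inequality, see \cite[Sections 3, 6--8 and Appendices A.2--A.4]{BCN}.

The purpose of this paper is to dispense with all these steps. We retain only two facts from the equations: the functions to be estimated are bounded, and they are harmonic outside the fibres. A ball of radius $R$ meets $O(1+R^2/\eps^2)$ fibres, and by the maximum principle each of them perturbs a bounded harmonic function by $O(1/|\ln r_\eps|)=O(\eps^2)$ on average. The total error $O(R^2+\eps^2)$ is at most of order $R^{1+\nu}$ at all scales between $\eps^{2/(1+\nu)}$ and $1$, and this yields the $C^{1,\nu}$ estimate.

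The individual tools are not new. The barrier is the one used classically to remove polar singularities of bounded harmonic functions, and it has the profile of the capacity function of Cioranescu \& Murat \cite{CM}. Radial barriers already provide the factor $\eps^2$ in \cite[Appendix A.3]{BCN}, one frequency at a time. Bounding the failure of the mean value property by a capacity is also familiar in harmonic approximation, see e.g.\ Mazalov \cite{Ma}. The summation over scales follows the proofs of Schauder estimates by mollification, due to Trudinger \cite{Tr}, and by successive approximations, as in Caffarelli \cite{Ca} and Wang \cite{Wa}. As in Avellaneda \& Lin \cite{AL}, it is stopped at a microscopic scale. The supremum bound is due to Stampacchia \cite{St}. Our contribution is the observation that these tools suffice.

The paper is organized as follows. The two regularity theorems are stated in Section~\ref{sec:main}. In Section~\ref{sec:reduction} we deduce them from an estimate for harmonic functions, Proposition~\ref{pro:harm}, and a supremum bound, Lemma~\ref{lem:sup}. The lemma is proved in Section~\ref{sec:sup} and the proposition in Section~\ref{sec:harm}. No result of \cite{BCN} is used. The homogenization theorem of that paper and its application to small defects are not revisited.

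\section{Main regularity estimates}\label{sec:main}

Fix $\omega_1$ with $\omega_0\Subset\omega_1\Subset\omega$, and set
\[
\omega_\tau^\eps=\{x'\in\omega_1:\ \dist(x',D_\eps)\ge\eps\tau\}.
\]
For $0\le\nu<1$ and a function $u$ which is smooth near a set $E\subset\RR^3$, we write
\[
\|u\|_{C^{1,\nu}(E)}=\sup_E|u|+\sup_E|\nabla u|
+\sup_{x,z\in E,\ x\ne z}\frac{|\nabla u(x)-\nabla u(z)|}{|x-z|^\nu}.
\]
Constants denoted by $C$ may depend on $\omega$, $\omega_1$, $L$, $\kappa_-$, $\gamma_+$ and on the parameters shown in the statements, but never on $\eps$, $\tau$, $F$ or $\Phi_b$. We begin with the source problem.

\begin{theorem}\label{thm:U}
Let $\kappa>0$, $0\le\nu<1$ and $\tau\ge\kappa\,\eps^{\frac{1-\nu}{1+\nu}}$. If $U_\eps$ solves \eqref{eq:U} and $V\in H^1_0(\Omega)$ solves $-\Delta V=F$, then
\[
\|U_\eps-V\|_{C^{1,\nu}(\omega_\tau^\eps\times(-L,L))}\le C(\kappa,\nu)\,\|F\|_{L^2(\Omega)}.
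\]
\end{theorem}

The corresponding statement for the boundary value problem reads as follows.

\begin{theorem}\label{thm:W}
Let $\kappa$, $\nu$ and $\tau$ be as in Theorem~\ref{thm:U}, and let $0<l<L$. If $W_\eps$ solves \eqref{eq:W}, then
\[
\|W_\eps\|_{C^{1,\nu}(\omega_\tau^\eps\times(-l,l))}\le C(\kappa,\nu,l)\,\max_{\partial\Omega}|\Phi_b|.
\]
\end{theorem}

Both theorems are established in Section~\ref{sec:reduction}.

\begin{remark}
Theorems 1 and 2 of \cite{BCN} give the same inequalities, with the larger quantity $\|\Phi_b\|_{C^1(\bar\Omega)}$ in the second, under the hypotheses
\[
\tfrac34<\eta<1,\qquad 0<\nu<2\left(\eta-\tfrac34\right),\qquad \tau>\kappa\,\eps^{\frac{1-\eta}{2(1+\eta)}}.
\]
These force $\nu<\frac12$, so that $\frac{1-\nu}{1+\nu}>\frac13>\frac1{14}>\frac{1-\eta}{2(1+\eta)}$. Our condition on $\tau$ is therefore satisfied, and both results of \cite{BCN} are contained in the above.
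\end{remark}

\section{An estimate for bounded harmonic functions and its consequences}\label{sec:reduction}

Let $K_\eps=\overline{D_\eps}\times\RR$ be the union of the closed fibres, prolonged to infinity. The first ingredient does not involve the conductivity.

\begin{proposition}\label{pro:harm}
Let $\kappa>0$, $0\le\nu<1$, $0<R_0\le1$ and $\delta=\kappa\,\eps^{2/(1+\nu)}$. Given an open set $G\subset\RR^3$, put
\[
E=\{x\in G:\ B_{2R_0}(x)\subset G,\ \dist(x,K_\eps)\ge\delta\}.
\]
Every bounded harmonic function $u$ on $G\setminus K_\eps$ satisfies
\[
\|u\|_{C^{1,\nu}(E)}\le C(\kappa,\nu,R_0)\sup_{G\setminus K_\eps}|u|.
\]
\end{proposition}

The proof occupies Section~\ref{sec:harm}. The other ingredient is the classical supremum bound. What matters here is that its constant does not depend on the upper bound of the coefficient, and we check this in Section~\ref{sec:sup}.

\begin{lemma}\label{lem:sup}
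Let $a\in L^\infty(\Omega)$ with $a\ge a_*>0$. If $\Psi\in H^1(\Omega)$ solves $-\divop(a\nabla\Psi)=F$ in $\Omega$ and $\Psi=\Phi_b$ on $\partial\Omega$, then
\[
\|\Psi\|_{L^\infty(\Omega)}\le\max_{\partial\Omega}|\Phi_b|+\frac{C}{a_*}\,\|F\|_{L^2(\Omega)},
\]
where $C$ depends only on $|\Omega|$.
\end{lemma}

By \eqref{eq:scaling}, the lemma applies to $a=a_\eps$, as well as to $a=1$, with $a_*=\min(1,\kappa_-/\pi)$. Note also that the hypothesis on $\tau$ in the two theorems means exactly that $\eps\tau\ge\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $Z=U_\eps-V\in H^1_0(\Omega)$. Lemma~\ref{lem:sup}, applied to $U_\eps$ and to $V$, gives $|Z|\le C\|F\|_{L^2(\Omega)}$. Moreover, for each $\theta\in H^1_0(\Omega)$ which vanishes on $Q_\eps$,
\begin{equation}\label{eq:Z}
\int_\Omega\nabla Z\cdot\nabla\theta\,dx=\int_\Omega(1-a_\eps)\nabla U_\eps\cdot\nabla\theta\,dx=0.
\end{equation}
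To reach the two ends of the cylinder, extend $Z$ to $G=\omega\times(-3L,3L)$ by odd reflection across the planes $x_3=\pm L$. Then $Z\in H^1(G)$. If $\zeta\in C_c^\infty(G\setminus K_\eps)$, the function
\[
\theta(x)=\zeta(x',x_3)-\zeta(x',2L-x_3)-\zeta(x',-2L-x_3)
\]
vanishes on $\partial\Omega$ and on $Q_\eps$, so that $\int_G\nabla Z\cdot\nabla\zeta=\int_\Omega\nabla Z\cdot\nabla\theta=0$ by \eqref{eq:Z}. Thus $Z$ is harmonic in $G\setminus K_\eps$. We conclude by Proposition~\ref{pro:harm} with $R_0=\min\left(1,L,\frac12\dist(\omega_1,\partial\omega)\right)$, for which $E$ contains $\omega_\tau^\eps\times(-L,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The function $W_\eps$ is harmonic in $\Omega\setminus K_\eps$, and $|W_\eps|\le\max_{\partial\Omega}|\Phi_b|$ by Lemma~\ref{lem:sup}. Apply Proposition~\ref{pro:harm} with $G=\Omega$ and $R_0=\min\left(1,\frac12(L-l),\frac12\dist(\omega_1,\partial\omega)\right)$.
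\end{proof}

\section{On the supremum bound}\label{sec:sup}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
We use Stampacchia's truncation, and conclude with a differential inequality as in \cite[Chapter 2]{LU}. For $k\ge k_0=\max_{\partial\Omega}|\Phi_b|$, let
\[
v=(\Psi-k)_+\in H^1_0(\Omega),\qquad m(k)=|\{\Psi>k\}|,\qquad g(k)=\int_\Omega v\,dx=\int_k^\infty m(t)\,dt.
\]
Let $S$ be the Sobolev constant of $\RR^3$, and $A=Sa_*^{-1}\|F\|_{L^2(\Omega)}$. Testing the equation with $v$ and using H\"older's inequality, we find
\[
\|v\|_{L^6}^2\le S\|\nabla v\|_{L^2}^2\le\frac S{a_*}\int_\Omega Fv\,dx\le A\,\|v\|_{L^6}\,m^{1/3}.
\]
Hence $g\le\|v\|_{L^6}\,m^{5/6}\le A\,m^{7/6}$. If $A=0$ then $g(k_0)=0$. Otherwise, since $g$ is Lipschitz and $g'=-m$ almost everywhere, we have $(g^{1/7})'\le-\frac17A^{-6/7}$ as long as $g>0$. As $g(k_0)\le A|\Omega|^{7/6}$, in both cases $g$ vanishes at $k_0+7A|\Omega|^{1/6}$. This number is therefore an upper bound for $\Psi$. The same argument applies to $-\Psi$.
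\end{proof}

\section{Proof of Proposition~\ref{pro:harm}}\label{sec:harm}

Throughout this section $u$ is harmonic in $G\setminus K_\eps$ and normalized so that $|u|\le1$. We extend it by zero to the rest of $\RR^3$, and in particular to the fibres.

\subsection{Estimate at one scale}

\begin{lemma}\label{lem:barrier}
Let $B=B_R(x)$ be a ball with $\bar B\subset G$ and $R\ge\kappa\eps^2$. There is a bounded harmonic function $h$ on $B$ such that
\[
\int_B|u-h|\,dy\le C(\kappa)\,R^3\,(R^2+\eps^2).
\]
\end{lemma}

\begin{proof}
If $\eps>\pi\kappa/\gamma_+$, we can take $h=0$. Otherwise \eqref{eq:scaling} gives
$\sqrt{r_\eps}\le e^{-\pi/(\gamma_+\eps^2)}\le\gamma_+\eps^2/\pi\le\kappa\eps$. Thus $R\ge\eps\sqrt{r_\eps}\ge\eps r_\eps$, and
\begin{equation}\label{eq:log}
\ln\frac{R}{\eps r_\eps}\ge-\frac12\ln r_\eps\ge\frac{\pi}{\gamma_+\eps^2}.
\end{equation}
Let $P=\{p\in\eps\ZZ^2:|p-x'|\le2R\}\cap D_\eps$. This set has at most $(1+4R/\eps)^2$ elements, and it contains the centre of the cross-section of every closed fibre which meets $\bar B$. Introduce the barrier
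\[
\psi(y)=\frac{\gamma_+\eps^2}{\pi}\sum_{p\in P}\ln\frac{3R}{|y'-p|}.
\]
It is harmonic outside $K_\eps$, and each term of the sum is non-negative on $\bar B$. By \eqref{eq:log}, $\psi\ge1$ on $\bar B\cap K_\eps$, with the value $+\infty$ on the axes.

Let $h$ be the Poisson integral in $B$ of the bounded Borel function $u|_{\partial B}$. Then $|h|\le1$, and $h$ attains its boundary data at each of their points of continuity, in particular on $\partial B\setminus K_\eps$. The two functions
\[
\pm(u-h)-2\psi
\]
are harmonic in the bounded open set $B\setminus K_\eps$, and their upper limits are non-positive at every boundary point of this set. Indeed, at points of $\partial B\setminus K_\eps$ we have $u-h\to0$ and $\psi\ge0$, and at points of $\bar B\cap K_\eps$ we use $|u-h|\le2$ and $\psi\ge1$. By the maximum principle,
\[
|u-h|\le2\psi\quad\text{in }B\setminus K_\eps,
\]
and this inequality is obvious in $B\cap K_\eps$. Finally, for each $p\in P$,
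\[
\int_B\ln\frac{3R}{|y'-p|}\,dy\le2R\int_0^{3R}\ln\frac{3R}{t}\;2\pi t\,dt=9\pi R^3.
\]
Summing over $P$, we obtain $\int_B|u-h|\le18\,\gamma_+(\eps+4R)^2R^3$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition~\ref{pro:harm}]
Fix a radial function $\varphi\in C_c^\infty(B_1(0))$ of integral one, and set
\[
R_j=2^{-j}R_0,\qquad\varphi_j=R_j^{-3}\varphi(\cdot/R_j),\qquad u_j=\varphi_j*u\in C^\infty(\RR^3).
\]
If $h$ is harmonic in $B_{R_j}(x)$, then so are its derivatives, and the mean value property gives
\begin{equation}\label{eq:mean}
\int_{B_{R_j}(x)}(\nabla^k\varphi_j)(x-y)\,h(y)\,dy=\nabla^kh(x),\qquad k\ge0.
\end{equation}
Let $J\ge0$ be the least integer such that $R_J\le\delta$. For $x\in E$, the function $u$ is itself harmonic in $B_{R_J}(x)$. Therefore
\begin{equation}\label{eq:telescope}
\nabla u=\nabla u_J=\nabla u_0+\sum_{0\le j<J}\nabla w_j\quad\text{on }E,
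\qquad\text{where }w_j=u_{j+1}-u_j.
\end{equation}
The first term is harmless, since $|\nabla^ku_0|\le CR_0^{-k}$ in $\RR^3$ for $k=1,2$.

Let $j<J$, so that $R_j>\delta\ge\kappa\eps^2$. Let $x$ be any point with $\overline{B_{R_0}(x)}\subset G$; it may be close to a fibre, or inside one. Take $h$ from Lemma~\ref{lem:barrier} for the ball $B=B_{R_j}(x)$. Using \eqref{eq:mean} for the indices $j$ and $j+1$, we get for $k=1,2$
\begin{equation}\label{eq:wj}
|\nabla^kw_j(x)|=\left|\int_B\big(\nabla^k\varphi_{j+1}-\nabla^k\varphi_j\big)(x-y)\,(u-h)(y)\,dy\right|
\le C\,\frac{R_j^2+\eps^2}{R_j^{k}}.
\end{equation}

Now let $x,z\in E$ be distinct. If $|x-z|\ge R_j$, we apply \eqref{eq:wj} with $k=1$ at $x$ and at $z$. If $|x-z|<R_j$, we apply it with $k=2$ along the segment $[x,z]$, which is allowed because $B_{2R_0}(x)\subset G$. In both cases,
\[
|\nabla w_j(x)-\nabla w_j(z)|\le C\,\frac{R_j^2+\eps^2}{R_j}\,\min\left(1,\frac{|x-z|}{R_j}\right)
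\le C\,\frac{R_j^2+\eps^2}{R_j^{1+\nu}}\,|x-z|^\nu.
\]
Since $\delta<R_j\le1$ for $j<J$, it follows that
\begin{align*}
\sum_{j<J}\left(|\nabla w_j(x)|+\frac{|\nabla w_j(x)-\nabla w_j(z)|}{|x-z|^\nu}\right)
&\le C\sum_{j<J}\left(R_j^{1-\nu}+\frac{\eps^2}{R_j^{1+\nu}}\right)\\
&\le C\left(\frac1{1-2^{\nu-1}}+\frac{2\eps^2}{\delta^{1+\nu}}\right).
\end{align*}
By the choice of $\delta$, we have $\eps^2/\delta^{1+\nu}=\kappa^{-1-\nu}$. Together with \eqref{eq:telescope} and $|u|\le1$, this proves the proposition.
\end{proof}

\begin{remark}
The exponent $2/(1+\nu)$ in Proposition~\ref{pro:harm} cannot be increased. Suppose that $0\in D_\eps$, and let $u(x)=\ln|x'|/\ln(\eps r_\eps)$, which is harmonic and lies between $0$ and $1$ in $B_1(0)\setminus K_\eps$. Its gradient is odd in $x'$ and, by \eqref{eq:scaling}, has length at least $c\,\eps^2/|x'|$ with $c=c(\gamma_-)>0$. At two opposite points at distance $d\in[\eps r_\eps,\eps/4]$ from the central fibre, the H\"older quotient of $\nabla u$ is thus at least a constant times $\eps^2/d^{1+\nu}$.
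\end{remark}

\end{document}
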